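\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\usepackage[margin=.8in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{Reversible jump sampling of adaptive random series posteriors in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}
We determine, up to a polynomial factor, the mixing time of reversible jump samplers for spline priors in which the number and the positions of the knots are unknown. For every data set, the relaxation time equals, up to such a factor, the depth of the deepest valley in the posterior distribution of the number of knots. Knot positions and coefficients never create a further bottleneck, even when the likelihood is not log-concave. If the prior selects knots independently, we show that a deep valley cannot occur, so the sampler mixes in polynomial time from every initial state. After polynomially many steps its output attains the adaptive minimax rate, up to a logarithmic factor, in density estimation and in regression. A piecewise polynomial version does the same for regression in any fixed dimension. In contrast, a geometric prior on the number of knots can make mixing exponentially slow, and equally spaced knots can make it slower than any polynomial even when the true function is smooth.

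\section{Introduction}

A finite random series prior chooses a number of basis functions and then their coefficients. The resulting posterior adapts to the unknown smoothness of a curve. This was established by \citet{RR12}, \citet{JZ12} and \citet{AGR13}, and for general bases and models by \citet{SG15}. \citet{BS14} allowed the knots of a spline basis to be random, and \citet{GZ16} removed the logarithmic factor from the rate with a block prior.

These results concern the exact posterior distribution. \citet{SG15} paid particular attention to computing it. For equally spaced B-splines of order $q$ they expressed the posterior mean as a ratio of sums, each with about $q^n$ terms for a sample of size $n$. When the knots are also unknown, there are exponentially many models as well. The standard tool is then the reversible jump algorithm of \citet{Green95}, or a collapsed version of it, which adds or deletes one knot at a time. Well-known implementations are due to \citet{BH93}, \citet{SK96}, \citet{DMS98} and \citet{DGK01}. Whether such a sampler reaches the posterior in a reasonable time decides whether the adaptation theory applies to what is actually computed.

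Little is known about this question. \citet{Qin23} proved geometric ergodicity of trans-dimensional samplers, but this does not bound the running time as $n$ grows. \citet{YWJ16} obtained polynomial mixing in variable selection under eigenvalue conditions on the design and signal conditions that concentrate the posterior on one model. Neither holds for free knots: truncated powers at nearby knots are almost collinear, and a smooth function has no true knot set. For tree priors, \citet{KR23} proved polynomial bounds under conditions on the signal, and superpolynomial lower bounds without them; see also \citet{Tan24}. \citet{NW24} obtained polynomial bounds for non-log-concave posteriors of a prescribed dimension, given a suitable initial value. We are not aware of a polynomial mixing bound for a free-knot sampler.

We make two main contributions. First, we characterize the speed of these samplers. Let $K$ be the number of knots, let $\pi$ be the posterior, and put
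\begin{equation}\label{V}
V=\max_k\frac{\pi(K\le k)\,\pi(K>k)}{\pi(K=k)}.
\end{equation}
A sampler that changes $K$ by at most one has to cross every valley in the distribution of $K$, so its relaxation time is at least $V$. We prove the converse: the relaxation time is at most $1+V$ times a polynomial. Thus a one-dimensional histogram governs a chain on exponentially many models. Second, we prove that $V$ is polynomially bounded whenever the prior weight of a knot set is log-concave in its size. This includes independent selection of knots, the grid version of a Poisson process. Both results hold for arbitrary data. They assume no true model, no condition on the design and no log-concavity of the likelihood.

The proofs rest on a simple property of splines: $q$ knots at one point separate the curve into two unrelated parts. Adding these knots costs at most a polynomial factor in posterior probability, and afterwards one curve can be spliced into another. We move the splicing points to obtain paths between any two states. The use of paths with a complementary encoding is due to \citet{JS89}, and sweeping across a narrow cut is familiar from spin systems \citep{BKMP05}. Two further steps are needed here. The number of knots must be controlled along the path, which we do with the mountain climbing argument \citep{GPY89}. The destination of the path must also be chosen with care, because a few extra knots can raise the likelihood enormously. The last step is a decomposition in the manner of \citet{MR02} and \citet{JSTV04}; see \citet{Qin26} for recent bounds of this type.

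The results have limits. The exponents are too large to prescribe run lengths, although Example~\ref{ex3} shows that they must grow with $q$. Candidate knots lie on a grid. The argument needs a linear order, so it does not cover tensor-product splines. Finally, some of our posteriors can also be computed by recursions like those of \citet{F06}; our subject is the behavior of the general-purpose sampler.

Section~\ref{gen} proves the general theorems. Sections~\ref{den} and~\ref{reg} apply them to density estimation and regression, and Section~\ref{slow} gives examples of slow mixing. The facts on B-splines that we use are in the Appendix.

\section{General results}\label{gen}
\subsection{Notations}

The symbol $C_q$ denotes a constant that depends only on $q$ and may change between occurrences. We write $(a)_n=a(a+1)\cdots(a+n-1)$.

Fix integers $N,q\ge1$. There are $N+1$ \emph{sites} $0,\ldots,N$. Site $t$ consists of the \emph{slots} $(t,1),\ldots,(t,q)$, and slots are ordered lexicographically. A \emph{configuration} $x$ consists of a set $S(x)$ of occupied slots, which contains all slots of site $0$, and a \emph{mark} $x_c$ from a finite set for each $c\in S(x)$. For splines, slots will be candidate knots and marks will be coefficients. Put $K(x)=|S(x)|-q$. A site is \emph{full} if all its slots are occupied.

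The \emph{window} of a slot $c$ consists of $c$ and the $q$ occupied slots immediately before it, or all earlier occupied slots if there are fewer. Two configurations are \emph{neighbors at $c$} if they have the same occupied slots, apart possibly from $c$, and the same marks outside the window of $c$. They are \emph{neighbors} if this holds for some $c$.

For a set $A$ of sites, the \emph{splice} $\langle y,y'\rangle_A$ is the configuration that agrees with $y'$ on $A$ and with $y$ elsewhere. Let $\partial A$ be the set of $t\in\{1,\ldots,N\}$ such that exactly one of $t-1$ and $t$ is in $A$.

The target distribution is
\begin{equation}\label{target}
\pi(x)=\frac{w(K(x))\,\mu(x)}{\mathcal Z},\qquad \mu(x)=e^{\ell(x)}\prod_{c\in S(x)}\nu(x_c).
\end{equation}
Here $\ell$ is a finite log-likelihood, $\nu$ is the prior on a mark, $w>0$, and $\mathcal Z$ normalizes. If $K$ has prior $\Pi$ and the occupied slots are uniform given $K$, then $w(k)=\Pi(K=k)/\binom{qN}{k}$. We write $\pi_k=\pi(K=k)$, and the maximum in \eqref{V} is over $0\le k<qN$. Since one of $\pi(K\le k)$ and $\pi(K>k)$ is at least $1/2$,
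\begin{equation}\label{valley}
V\ge \frac{\min(\pi_i,\pi_j)}{2\pi_k}\qquad\text{whenever } i\le k<j .
\end{equation}
Conversely, $V$ is at most $qN$ times the largest of the ratios $\min(\pi_i,\pi_j)/\pi_k$. In particular, $V\le qN$ if the posterior of $K$ is unimodal.

A \emph{sampler} is a $\pi$-reversible transition matrix $P$ with $P(x,x)\ge1/2$. Its Dirichlet form and relaxation time are
\[
\cE(F)=\frac12\sum_{u,v}\pi(u)P(u,v)\{F(u)-F(v)\}^2,\qquad \tau=\sup_F\frac{\Var_\pi F}{\cE(F)} .
\]
We recall from \citet[Chapter 12]{LP17} that
\begin{equation}\label{tv}
\|P^T(x,\cdot)-\pi\|_{\mathrm{TV}}\le \pi(x)^{-1/2}e^{-T/\tau},
\end{equation}
and that the time needed to bring this distance below $1/4$ for all $x$ is at least $(\tau-1)\log2$.

\subsection{Main results}

We use the following conditions, with constants $\omega,D,b,\kappa\ge1$.
\begin{enumerate}
\item[(A1)] For $0\le k<qN$, $\omega^{-1}\le w(k+1)/w(k)\le\omega$. Every mark has $\nu$-probability at least $1/D$.
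\item[(A2)] If site $t\geq 1$ is full in both $y$ and $y'$, and $A=\{t,\ldots,N\}$, then
\[
\ell(\langle y,y'\rangle_A)+\ell(\langle y',y\rangle_A)=\ell(y)+\ell(y').
\]
\item[(A3)] For every $x$ and every set $E$ of slots there is a configuration $x^E$ with occupied set $S(x)\cup E$, which depends on $E$ only through this union. We have $x^\emptyset=x$, and $x^{E\cup\{c\}}$ and $x^E$ are neighbors at $c$. If $E$ meets at most four sites, then $\ell(x^E)\ge\ell(x)-\log b$.
\item[(A4)] If $u\ne v$ are neighbors, then $\pi(u)P(u,v)\ge\min\{\pi(u),\pi(v)\}/\kappa$.
\end{enumerate}
Condition (A2) says that a full site separates the likelihood. Condition (A3) says that knots can be added without losing much of the fit. Under (A1),
\begin{equation}\label{pimin}
\log\{1/\pi(x)\}\le \max\ell-\min\ell+q(N+1)\log(2D\omega),
\end{equation}
so a polynomial bound on $\tau$ gives a polynomial mixing time from every initial state as soon as the range of $\ell$ is polynomial.

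\begin{remark}\label{basic}
The following \emph{basic sampler} satisfies (A4) with $\kappa=4q(N+1)D^{q+1}$. With probability $1/2$, do nothing. Otherwise choose a slot $c$ uniformly. With probability $1/2$, switch the occupancy of $c$, unless $c$ is at site $0$. Then redraw from $\nu$ the marks of the occupied slots in the window of $c$. Accept the proposed $x'$ with probability
\[
\min\big\{1,\ w(K(x'))e^{\ell(x')}\big/w(K(x))e^{\ell(x)}\big\}.
\]
This is a Metropolis--Hastings step for each choice of slot and type of move. Mixing it with other reversible moves only multiplies $\kappa$ by the reciprocal of the probability with which it is used.
\end{remark}

\begin{theorem}\label{main}
Under (A1)--(A4),
\[
\tau\le C_q\,\kappa^2N^7b^3(D\omega)^{18q}\,(1+V).
\]
If a sampler changes $K$ by at most one in each step, then $\tau\ge V$.
\end{theorem}

The proof uses two lemmas. An \emph{arc} is a set of sites that are consecutive in the cyclic order of $\{0,\ldots,N\}$; the empty set and the whole set are arcs. Every arc has $|\partial A|\le2$. A \emph{label} is a pair $(A,E)$, where $A$ is an arc and $E$ consists of all slots of the sites in $\partial A$, together with some slots from at most two consecutive sites. There are at most $C_qN^3$ labels, and $E$ always meets at most four sites. For a label, define
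\[
\Phi_{A,E}(x,x')=\big(\langle x^E,x'^E\rangle_A,\ \langle x'^E,x^E\rangle_A\big).
\]

\begin{lemma}\label{encode}
Put $\Gamma=b^2(2D^2)^{8q}$. For every label and all configurations $u,v$,
\[
\sum_{(x,x'):\,\Phi_{A,E}(x,x')=(u,v)}\mu(x)\mu(x')\le\Gamma\mu(u)\mu(v).
\]
\end{lemma}

\begin{proof}
The pair $(u,v)$ determines $y=x^E$ and $y'=x'^E$, by splicing once more along $A$. The sites of $\partial A$ are full in both. Splicing only exchanges marks between $y$ and $y'$, so (A2), applied at each site of $\partial A$, gives $\mu(y)\mu(y')=\mu(u)\mu(v)$. It remains to prove
\begin{equation}\label{preimage}
\sum_{x:\,x^E=y}\mu(x)\le b(2D^2)^{4q}\mu(y).
\end{equation}
Let $U$ consist of the occupied slots of $y$ that lie in a site meeting $E$, or are among the $q$ occupied slots just before such a site. Then $|U|\le8q$. Pass from $x$ to $y$ by inserting the slots of $E\setminus S(x)$ in increasing order. At each insertion all earlier slots of $y$ are already present, so the window lies in $U$. Hence $x$ and $y$ agree outside $U$.

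Given $y$, there are at most $2^{4q}$ possibilities for $S(x)$. For each of them, the prior probabilities of the marks of $x$ on $U$ sum to at most one. The marks of $y$ on $U$ have prior probability at least $D^{-8q}$. Finally, $e^{\ell(x)}\le be^{\ell(y)}$. This proves \eqref{preimage}.
\end{proof}

\begin{lemma}\label{path}
Let $K(x)=k$ and $K(x')=k'$. There is a self-avoiding path of neighbors from $x$ to $x'$, of length at most $C_qN^2$, with the following property. For each $u$ on the path there are a label $(A,E)$, a configuration $v$ and an integer $z$ between $k$ and $k'$ such that $\Phi_{A,E}(x,x')=(u,v)$ and
\begin{equation}\label{levels}
|K(u)-z|\le6q,\qquad |K(v)-(k+k'-z)|\le6q .
\end{equation}
\end{lemma}

\begin{proof}
Let $d_t$ be the number of occupied slots of $x'$ at site $t$ minus that of $x$. Put $e_t=d_t-(k'-k)/(N+1)$, so that $\sum_te_t=0$ and $|e_t|\le2q$. We first construct a sequence of at most $(N+2)^2$ arcs, from the empty set to the whole set, in which consecutive arcs differ by one site and each arc satisfies
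\begin{equation}\label{balance}
\Big|\sum_{t\in A}e_t\Big|\le2q .
\end{equation}

Read sites modulo $N+1$, and let $h$ be a periodic function on the integers with $h(t+1)-h(t)=e_t$. Let $t_0$ minimize $h$, and let $t_0+r$ maximize it, where $0\le r\le N$. To each point $(i,j)$ of the rectangle $\{0,\ldots,r\}\times\{0,\ldots,N+1-r\}$ attach the arc $\{t_0-j,\ldots,t_0+i-1\}$. The sum of $e_t$ over this arc is
\[
g(i,j)=h(t_0+i)-h(t_0-j).
\]
The corners $(0,0)$ and $(r,N+1-r)$ correspond to the empty set and the whole set. We have $g\ge0$ on the boundary path between them through $(r,0)$, and $g\le0$ on the other boundary path.

Call a point good if $|g|\le2q$, and bad otherwise. By planar duality \citep[Chapter 2]{Kes82}, either the two corners are joined by a nearest-neighbor path of good points, or the two boundary paths are joined by a path of bad points that may also take diagonal steps. A path of the second kind would start with $g>2q$ and end with $g<-2q$. Each step changes $g$ by at most $4q$, so it would contain a good point, which is impossible. A self-avoiding path of the first kind gives the required arcs.

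Next we turn the arcs into configurations. Let $E(A)$ be the set of slots of $\partial A$, and write $u(A,E)=\langle x^E,x'^E\rangle_A$. The first and last arcs give $u(A,E(A))=x$ and $x'$, respectively. Suppose that consecutive arcs $A$ and $A'$ differ in site $t$. Let $E^*$ consist of $E(A)$ and all slots of site $t$ and, if $t<N$, of site $t+1$. Then $E(A')\subset E^*$. We pass from $u(A,E(A))$ to $u(A',E(A'))$ in three stages:
\begin{enumerate}
\item[(i)] enlarge $E$ from $E(A)$ to $E^*$, one slot at a time;
\item[(ii)] replace $A$ by $A'$;
\item[(iii)] reduce $E$ to $E(A')$, one slot at a time.
\end{enumerate}
Every pair that occurs is a label, and there are at most $4q+1$ steps.

Each step leaves the configuration unchanged or moves it to a neighbor. In stage (ii), site $t$ is full in both refined configurations, so only its $q$ marks change. These lie in the window of its last slot. For stage (i), divide $\{0,\ldots,N\}$ into the maximal intervals contained in $A$ or in its complement. Each interval starts at a site that is full in $x^E$ and $x'^E$. Adding to $E$ a slot $c$ of that first site changes nothing. If $c$ belongs to a later site of the interval, its window in either configuration lies inside the interval. The splice uses only one of the two configurations on this interval, so by (A3) it stays the same or moves to a neighbor at $c$. Stage (iii) is stage (i) in reverse, with $A'$ in place of $A$.

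For every label used,
\[
K(u)=k+\sum_{t\in A}d_t+a_1,\qquad K(v)=k'-\sum_{t\in A}d_t+a_2,\qquad 0\le a_1,a_2\le4q .
\]
By \eqref{balance}, the integer $k+\sum_{t\in A}d_t$ is within $2q$ of the interval between $k$ and $k'$. Take $z$ to be the nearest point of that interval. This gives \eqref{levels}. Erasing loops completes the proof.
\end{proof}

Fix such a path for each pair. Let $\lambda$ be a measure on pairs, and suppose that for every $u$ the pairs whose path visits $u$ have $\lambda$-mass at most $\Theta\pi(u)$. The pairs whose path uses an edge $\{u,u'\}$ then have mass at most $\Theta\min\{\pi(u),\pi(u')\}$. The Cauchy--Schwarz inequality along each path and (A4) give
\begin{equation}\label{flow}
\sum_{x,x'}\lambda(x,x')\{F(x)-F(x')\}^2\le C_qN^2\,\Theta\,\kappa\,\cE(F).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: variance at a fixed dimension.} Let $m_j=\sum_{K(x)=j}\mu(x)$. Fix $k$, and let $k'$ maximize $m_j\,\omega^{-|j-k|}$ over $j$. Thus
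\begin{equation}\label{hub}
m_j\le m_{k'}\,\omega^{|j-k|-|k'-k|}\qquad\text{for all } j .
\end{equation}
Define $\lambda(x,x')=\pi(x)\mu(x')/m_{k'}$ for $K(x)=k$ and $K(x')=k'$, and $\lambda=0$ otherwise. Averaging over $x'$ shows that the left side of \eqref{flow} is at least $\pi_k\Var_\pi(F\mid K=k)$.

Fix $u$ and put $i=K(u)$. By Lemmas \ref{encode} and \ref{path}, the $\lambda$-mass of the pairs whose path visits $u$ is at most
\[
C_qN^3\,\Gamma\,\frac{w(k)\mu(u)}{\mathcal Z}\sum_j\frac{m_j}{m_{k'}},
\]
where $j$ ranges over the values of $K(v)$ compatible with \eqref{levels}. There are at most $24q+1$ of them. Since $z$ lies between $k$ and $k'$, each satisfies
\[
|i-k|+|j-k|\le|z-k|+|k'-z|+12q=|k'-k|+12q .
\]
By (A1), $w(k)\le\omega^{|i-k|}w(i)$. Together with \eqref{hub}, this yields $w(k)m_j/m_{k'}\le\omega^{12q}w(i)$. Hence \eqref{flow} holds with $\Theta=C_qN^3\Gamma\omega^{12q}$. Put $\bar F=\E_\pi(F\mid K)$ and sum over $k$ to obtain
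\begin{equation}\label{within}
\E_\pi(F-\bar F)^2\le\tau_0\,\cE(F),\qquad \tau_0=C_q\,\kappa N^6b^2D^{16q}\omega^{12q}.
\end{equation}

\emph{Step 2: variance between dimensions.} Since $P(x,x)\ge1/2$, we have $\cE(G)\le\E_\pi G^2$ for every $G$. Therefore
\begin{equation}\label{lump}
\cE(\bar F)\le2\cE(F)+2\cE(F-\bar F)\le2(1+\tau_0)\cE(F).
\end{equation}
If $K(x)=k<qN$, choose an empty slot $c$. By (A1) and (A3), the neighbor $x^{\{c\}}$ has probability at least $\pi(x)/(b\omega D^{q+1})$. By (A4), the stationary probability of a transition from dimension $k$ to $k+1$ is thus at least $\pi_k/(\kappa b\omega D^{q+1})$. Writing $\bar F_k$ for the value of $\bar F$ at $K=k$, we get
\begin{align*}
\Var_\pi\bar F=\sum_{i<j}\pi_i\pi_j(\bar F_j-\bar F_i)^2
&\le qN\sum_k\pi(K\le k)\pi(K>k)(\bar F_{k+1}-\bar F_k)^2\\
&\le qN\,V\,\kappa b\omega D^{q+1}\,\cE(\bar F).
\end{align*}
Now add \eqref{within} and use \eqref{lump}. This proves the upper bound.

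\emph{Step 3: the lower bound.} Let $F$ be the indicator of $\{K\le k\}$. Its variance is $\pi(K\le k)\pi(K>k)$. If $K$ changes by at most one, then $\cE(F)\le\pi_k$.
\end{proof}

The next theorem identifies priors for which the data cannot produce a deep valley.

\begin{theorem}\label{concave}
Assume (A1)--(A4), and suppose that $\log w(k)$ is concave in $k$. Then
\[
\tau\le C_q\,\kappa N^5b^2(D\omega)^{16q}.
\]
\end{theorem}

\begin{proof}
Take $\lambda=\pi\otimes\pi$, so that the left side of \eqref{flow} is $2\Var_\pi F$. In the notation of Lemma \ref{path}, concavity, \eqref{levels} and (A1) give
\[
w(k)w(k')\le w(z)w(k+k'-z)\le\omega^{12q}w(K(u))w(K(v)).
\]
By Lemma \ref{encode}, the mass of the pairs whose path visits $u$ is at most $C_qN^3\Gamma\omega^{12q}\pi(u)\sum_v\pi(v)$. Apply \eqref{flow}.
\end{proof}

If slots are occupied independently with a common probability, then $\log w$ is linear and Theorem \ref{concave} applies. Applied to the basic sampler, it also bounds $V$, which is a statement about the posterior alone.

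\begin{remark}\label{hyper}
Suppose that the state includes a hyperparameter $\eta$ with finitely many values, such as an error variance on a grid. Assume that (A1)--(A4) hold for each $\eta$ with the same constants. Step 1 applies given $\eta$, so \eqref{within} and \eqref{lump} hold with $\bar F=\E_\pi(F\mid K,\eta)$. Let $\bar\tau$ be the supremum defining $\tau$, restricted to functions of $(K,\eta)$. Then
\[
\bar\tau\le\tau\le\tau_0+2(1+\tau_0)\bar\tau .
\]
Again every superpolynomial bottleneck is visible in a low-dimensional projection of the chain.
\end{remark}

\section{Density estimation}\label{den}

From now on, a slot at site $t$ is a knot at $s_t=t/(N+1)$. A set $S$ of occupied slots determines a space of splines of order $q$ on $[0,1]$, with one B-spline $B_c$ for each $c\in S$; see the Appendix. Repeated knots lower the smoothness at a site, and $q$ of them allow a jump. The interval $[s_t,s_{t+1})$ is called cell $t$, with the last cell closed.

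\subsection{Dirichlet priors with free knots}

Let $X_1,\ldots,X_n$ be a sample from a density on $[0,1]$. Following \citet{SG15}, write the density as $p=\sum_{c\in S}\theta_cB_c^*$, where $B_c^*=B_c/\int B_c$, and let $\theta$ be uniform on the simplex. We give a set $S$ with $K=k$ the prior probability $w_0(k)$.

If $\gamma_c$ are independent standard exponential variables, then $\gamma/\sum_c\gamma_c$ is uniform on the simplex and independent of $\sum_c\gamma_c$. The marginal likelihood of $S$ is therefore $G(S)/(K+q)_n$, where
\begin{equation}\label{G}
G(S)=\E\prod_{i=1}^n\sum_{c\in S}\gamma_cB_c^*(X_i).
\end{equation}
The posterior of $S$ has the form \eqref{target} with a single mark, $\ell=\log G$ and $w(k)=w_0(k)/(k+q)_n$. The basic sampler proposes to add or delete one knot.

\begin{corollary}\label{cden}
Let $n\ge2$, and let $N+1$ be the power of two in $[n,2n)$.
\begin{itemize}
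\item[(a)] If the ratios $w_0(k+1)/w_0(k)$ lie in $[n^{-a},n^a]$, then for every sample $V\le\tau\le n^C(1+V)$, where $C$ depends only on $q$ and $a$.
\item[(b)] Let $w_0(k)\propto\{N(n+1)\}^{-k}(k+q)_n$. There is a constant $C$, depending only on $q$, such that for every sample and initial state the sampler is within $1/n$ of the posterior in total variation after $n^C$ steps.
\item[(c)] For the prior in (b), draw $\theta$ from its conditional posterior given the final knot set. Suppose that the true density is bounded away from zero and $\alpha$-H\"older, $0<\alpha\le q$. Then the Hellinger error of the resulting density is $O_P\{(\log n/n)^{\alpha/(2\alpha+1)}\}$.
\end{itemize}
\end{corollary}

\begin{proof}
If site $t$ is full, Lemma \ref{spline}(b) splits \eqref{G} into a factor determined by the sites before $t$ and a factor determined by the remaining sites. This gives (A2).

For (A3), let $c\notin S$. Write $\gamma=(\gamma',\gamma'')$, where $\gamma''$ holds the $q$ coefficients in the window of $c$, and let $|\cdot|$ denote the sum of the entries. Normalize the measure
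\[
e^{-|\gamma|}\prod_i\sum_{c'\in S}\gamma_{c'}B^*_{c'}(X_i)\,d\gamma,
\]
whose total mass is $G(S)$. The result is a mixture of products of gamma distributions with shapes $1+n_{c'}$, where $\sum n_{c'}=n$. Hence $|\gamma''|$ has mean at most $n+q$, and the set $\{|\gamma''|\le2(n+q)\}$ carries at least half of the mass.

By Lemma \ref{spline}(c), the same function is represented in the basis for $S\cup\{c\}$ by $(\gamma',\xi_0)$, for some $\xi_0\in[0,\infty)^{q+1}$. Integrating the function shows that $|\xi_0|=|\gamma''|$. The product over the observations increases in each coefficient, and $\int_{\xi\ge\xi_0}e^{-|\xi|}d\xi=e^{-|\gamma''|}$. So the integrand of $G(S)$ at $(\gamma',\gamma'')$ is at most the integral over $\xi$ of the integrand of $G(S\cup\{c\})$ at $(\gamma',\xi)$. Integrating over $\gamma'$ and over $|\gamma''|\le 2(n+q)$ gives
\[
G(S)\le2\{2(n+q)\}^q\,G(S\cup\{c\}).
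\]
Thus (A3) holds with $b$ polynomial in $n$. Since $(k+q)_n/(k+q+1)_n\in[1/(n+1),1]$, (A1) holds with polynomial $\omega$. Part (a) follows from Theorem \ref{main}.

In (b), $\log w$ is linear. Also $1\le\max_cB_c^*(X_i)\le q(N+1)$, so $1\le G(S)\le\{q(N+1)\}^n(K+q)_n$. Apply Theorem \ref{concave}, \eqref{tv} and \eqref{pimin}.

For (c) it suffices, by (b), to treat the exact posterior. Put $\epsilon_n=(\log n/n)^{\alpha/(2\alpha+1)}$, and choose $\bar K\asymp n\epsilon_n^2/\log n$ with $\bar K+1$ a power of two. Since $1\le(k+q)_n/(q)_n\le(n+1)^k$,
\[
\Pi(K=k)\le q^k/k!,\qquad w_0(k)\ge e^{-q}\{N(n+1)\}^{-k}.
\]
With $\bar K$ equally spaced knots, some $\theta$ in the simplex approximates the true density uniformly within $O(\epsilon_n)$ \citep[Lemma 1(d)]{SG15}. The $\ell_1$-ball of radius $\epsilon_n/\bar K$ about this $\theta$ has probability at least $\exp\{-O(\bar K\log n)\}$. Hence a Kullback--Leibler neighborhood of radius $O(\epsilon_n)$ has prior mass at least $\exp\{-O(n\epsilon_n^2)\}$.

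The sieve $\{K\le R\bar K\}$ has Hellinger entropy $O(Rn\epsilon_n^2)$ at radius $\epsilon_n$, because squared Hellinger distance is bounded by the $\ell_1$-distance between coefficients. Its complement has prior mass at most $e^{-c_0Rn\epsilon_n^2}$, for some $c_0>0$ that does not depend on $R$. For large $R$, Theorem 8.9 of \citet{GV17} gives the rate $\epsilon_n$.
\end{proof}

\subsection{Exact evaluation of the marginal likelihood}

The sampler needs the value of \eqref{G}. Expanding the product gives the exponentially long sum of \citet{SG15}. A forward recursion of the usual kind evaluates it in polynomial time, for any Dirichlet parameters.

\begin{proposition}\label{exact}
Let $a_c>0$, and let $n_c$ be the number of $i$ with $c_i=c$. The sum
\[
\sum_{c_1,\ldots,c_n\in S}\ \prod_{i=1}^nB^*_{c_i}(X_i)\prod_{c\in S}(a_c)_{n_c}
\]
can be computed from the sorted data and the nonzero values $B_c^*(X_i)$ in $C_qn^{q+1}$ arithmetic operations. The same recursion gives exact draws from the posterior of $\theta$ given $S$.
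\end{proposition}

\begin{proof}
The B-splines that do not vanish at $X_i$ lie in a block of $q$ consecutive indices, and the block moves to the right with $i$. After $i$ observations, store the sum over $c_1,\ldots,c_i$ for each vector of counts in the current block. There are at most $(n+1)^q$ such vectors. When the block moves, sum out the counts of departing indices and give new indices the count zero. Assigning the next observation to $c$ multiplies a term by $B_c^*(X_{i+1})$ and by $a_c$ plus the current count of $c$. Sampling backward through the stored tables gives $(c_1,\ldots,c_n)$. Given these, $\theta$ is Dirichlet with parameters $a_c+n_c$.
\end{proof}

Thus each step of the sampler in Corollary \ref{cden} takes polynomial time.

\section{Regression models}\label{reg}

We now consider a log-likelihood of the form $\ell(f)=\sum_{t=0}^N\ell_t(f)$, where $\ell_t$ depends only on the restriction of the curve $f$ to cell $t$. We call such a log-likelihood \emph{local}. Examples are regression with independent observations and arbitrary covariates, the intensity of a Poisson process, and Whittle's likelihood for a spectral density.

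\subsection{General likelihoods}\label{general}

Marginal likelihoods are rarely available here, so the sampler carries the coefficients. Let the marks be uniform on $D\geq 2$ equally spaced points from $-M$ to $M$, and put $f_x=\sum_{c\in S(x)}x_cB_c$ and $\ell(x)=\ell(f_x)$. The basic sampler is then a reversible jump algorithm whose proposals come from the prior.

\begin{corollary}\label{creg}
Let $\ell$ be local, with $|\ell(f)-\ell(g)|\le L\|f-g\|_\infty$ for all $f,g$ bounded by $M$. Let $D\ge ML+1$, and let $w$ satisfy (A1). Then the basic sampler satisfies
\[
V\le\tau\le C_qN^9(D\omega)^{22q}(1+V).
\]
If $\log w$ is concave, then $\tau\le C_qN^6(D\omega)^{18q}$.
\end{corollary}

\begin{proof}
Lemma \ref{spline}(b) gives (A2). To define $x^E$, expand $f_x$ in the B-spline basis for $S(x)\cup E$, and round each coefficient to the nearest mark by a fixed rule. By Lemma \ref{spline}(c), the exact coefficients lie in $[-M,M]$, and adding a slot changes them only in its window. The same is therefore true after rounding. By Lemma \ref{spline}(a), rounding changes $f_x$ by at most $M/(D-1)$, and so changes $\ell$ by at most one. Thus (A3) holds with $b=e$. Apply Theorems \ref{main} and \ref{concave}.
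\end{proof}

No concavity of $\ell$ is used. With Cauchy errors, for instance, the posterior of the coefficients given the knots can have many widely separated modes. The chain moves between them by temporarily adding knots.

\begin{remark}
Discrete coefficients are only a convenience. Suppose that the marks are uniform on $[-M,M]$, both in the prior and in the proposals. Divide this interval into $D\ge ML+1$ equal bins, and evaluate $\ell$ at their midpoints. This changes $\ell$ by at most one, and hence changes $\tau$ and $V$ by bounded factors. In the modified model the bins follow a chain covered by Corollary \ref{creg}, and given the bins the marks are independent. For any $F$, the Efron--Stein inequality bounds the mean conditional variance given the bins by $\kappa\cE(F)$, because redraws that stay in the same bins are always accepted. By Jensen's inequality, the conditional mean has Dirichlet form at most $\cE(F)$. So the bounds on $\tau$ remain valid.
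\end{remark}

\subsection{Collapsed samplers}

Let $X_i=f(Z_i)+\varepsilon_i$ with standard normal errors. Let $P_S$ be the orthogonal projection of $\mathbb R^n$ onto the values of the spline space at $Z_1,\ldots,Z_n$. Under Zellner's $g$-prior with $g=n$, the log marginal likelihood is, up to a constant,
\begin{equation}\label{gprior}
\ell(S)=c_n\|P_SX\|^2-\tfrac12\operatorname{rank}(P_S)\log(1+n),\qquad c_n=\frac{n}{2n+2}.
\end{equation}
A full site splits $P_S$ into two orthogonal projections, which gives (A2). Adding a knot cannot reduce $\|P_SX\|$ and raises the rank by at most one, which gives (A3) with $b=(1+n)^{2q}$. Hence both theorems apply with $D=1$ and $\kappa=O(qN)$, for every design and response vector. This covers single-knot updates of the kind used by \citet{SK96} when the variance is known. For an unknown variance, see Remark \ref{hyper}.

For non-Gaussian responses, \citet{DGK01} replace the marginal likelihood by its BIC approximation. This amounts to defining $\ell(S)$ as the supremum of a local log-likelihood over the spline space, and multiplying $w(k)$ by $n^{-k/2}$. If the supremum is finite, then (A2) holds, and (A3) holds with $b=1$. Both theorems apply again.

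\subsection{Multivariate regression}\label{multi}

The linear order need not be that of a covariate. Divide $[0,1]^s$ into $N+1$ equal dyadic cubes. List these cells in depth-first order, so that every larger dyadic cube is a run of consecutive cells. Take $q=1$. Let a mark be a polynomial in $s$ variables of degree less than $r$, uniform among those with coefficients in $n^{-1}\mathbb Z\cap[-n,n]$. On cell $t$, let $f_x$ be the polynomial at the last occupied site not after $t$, truncated to $[-M,M]$.

For a local log-likelihood, (A2) is immediate. Define $x^E$ by giving each new slot the mark of its predecessor. This leaves $f_x$ unchanged, so (A3) holds with $b=1$. The number $D$ of marks is polynomial in $n$ for fixed $r$ and $s$, and both theorems apply.

\subsection{Adaptive rates in polynomial time}

Let $X_i$ be independent with densities $p_{f_0(Z_i)}$, where $Z_1,\ldots,Z_n\in[0,1]^s$ are fixed and $\|f_0\|_\infty<M$. For $u,v\in[-M,M]$, assume that the Kullback--Leibler divergence between $p_u$ and $p_v$ is $O\{(u-v)^2\}$, and that
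\[
|\log p_u(x)-\log p_v(x)|\le\Lambda(x)|u-v|,\qquad \sup_u\textstyle\int\Lambda^2p_u<\infty .
\]
This covers normal, Student and Cauchy errors, logistic regression, and Poisson regression with the log link. Put
\[
\rho_n^2(f,g)=n^{-1}\sum_i\int\big(p_{f(Z_i)}^{1/2}-p_{g(Z_i)}^{1/2}\big)^2 .
\]

\begin{corollary}\label{crate}
Let $w(k)=N^{-k}$, and let $N+1$ be the power of $2^s$ in $[n,2^sn)$. Use either the splines of Section \ref{general}, with $s=1$, $D=n^2$ and $r=q$, or the piecewise polynomials of Section \ref{multi}. There is a constant $C$, depending only on $r$ and $s$, with the following property. If $f_0$ is $\alpha$-H\"older for some $0<\alpha\le r$, then the state $x_T$ of the basic sampler after $T\ge n^C$ steps, from any initial state, satisfies
\[
\rho_n(f_{x_T},f_0)=O_P\big\{(\log n/n)^{\alpha/(2\alpha+s)}\big\}.
\]
\end{corollary}

\begin{proof}
The Lipschitz constant $L=\sum_i\Lambda(X_i)$ is $O_P(n)$. So $ML+1\le n^2$ with probability tending to one. On this event Theorem \ref{concave}, \eqref{tv} and \eqref{pimin} show that $x_T$ is within $o(1)$ of the posterior in total variation. It remains to prove the rate for the posterior.

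Let $\epsilon_n$ be the stated rate, and choose $\bar K\asymp n\epsilon_n^2/\log n$ with $\bar K+1$ a power of $2^s$. There is a configuration $x^*$ with $K(x^*)=\bar K$ and $\|f_{x^*}-f_0\|_\infty=O(\epsilon_n)$. For splines, use equally spaced knots, apply Lemma 1(c) of \citet{SG15} to $(f_0+M)/(2M)$, and round. For piecewise polynomials, use rounded Taylor polynomials on $\bar K+1$ equal dyadic cubes.

The prior mass of $x^*$ is at least $e^{-q}N^{-\bar K}D^{-\bar K-q}$. Its log-likelihood ratio against $f_0$ has mean and variance $O(n\epsilon_n^2)$. Let $Q(x)$ be the prior mass of $x$ times its likelihood ratio against $f_0$. Then, for some $c_1$, we have $\sum_xQ(x)\ge e^{-c_1n\epsilon_n^2}$ with probability tending to one.

Let $\mathcal X=\{K\le R\bar K\}$. Since $\Pi(K\ge k)\le q^k/k!$, there are constants $c_2,c_3>0$, not depending on $R\ge1$, such that
\[
\E\sum_{x\notin\mathcal X}Q(x)\le e^{-c_2Rn\epsilon_n^2},\qquad |\mathcal X|\le e^{c_3Rn\epsilon_n^2}.
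\]
Also $\E\,Q(x)^{1/2}\le\exp\{-n\rho_n^2(f_x,f_0)/2\}$. By subadditivity of the square root,
\[
\E\Big\{\sum_{x\in\mathcal X:\ \rho_n(f_x,f_0)>R'\epsilon_n}Q(x)\Big\}^{1/2}\le e^{(c_3R-R'^2/2)n\epsilon_n^2}.
\]
Choose $R$ and then $R'$ large, and apply Markov's inequality.
\end{proof}

\section{Examples of slow mixing}\label{slow}

The lower bound $\tau\ge V$ holds for any sampler that changes the dimension by at most one. We use it to show that the choice of prior matters. Throughout, $Z_i=(i-1/2)/n$ and the errors in the model are standard normal.

\begin{example}[A geometric prior on the number of knots]
Take $q=1$, $N=n-1$ and the marginal likelihood \eqref{gprior}. Let $\Pi(K=k)\propto\rho^k$ for a fixed $0<\rho<1$, with uniformly placed knots. Condition (A1) holds with polynomial $\omega$. Let $X_i=(-1)^ia$, where $\rho e^{c_na^2}=(1+n)^{1/2}$. Then $\pi_k$ is proportional to $W_k$, the average of $\exp\{-c_na^2\delta(S)\}$ over the sets with $k$ knots, where
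\[
\delta(S)=K+1-\|P_SX\|^2/a^2 .
\]
The knots divide the observations into $K+1$ blocks. A singleton contributes $0$ to $\delta(S)$, and any other block contributes between $2/3$ and $1$. Hence $W_N=1$ and $W_0\ge\rho(1+n)^{-1/2}$.

A knot set is determined by the endpoints of its blocks that are not singletons. So the number of sets with at most $n/10$ such blocks is at most $\sum_{j\le n/5}\binom nj\le2^{3n/4}$. For $k=\lfloor N/2\rfloor$ there are at least $2^N/n$ sets in all, and therefore
\[
W_k\le2n2^{-n/4}+e^{-c_na^2n/15}.
\]
By \eqref{valley}, $\tau\ge e^{cn}$ for some $c>0$ and all large $n$. With a binomial prior, the same data give polynomial mixing by Theorem \ref{concave}.
\end{example}

\begin{example}[Equally spaced knots]
Consider splines of order $q\ge2$ on $k\le n$ equal intervals, as in \citet{SG15}, with the marginal likelihood \eqref{gprior} and projections $P_k$. Suppose that $\Pi(k)\ge\exp\{-ck\log(2k)\}$, which allows geometric and Poisson priors. Fix $\alpha\le q-1$ and $0<\gamma<1/(2\alpha+2)$. We show that for large $n$ there is a true function in the unit $\alpha$-H\"older ball for which $\tau\ge\frac12\exp(\lfloor n^\gamma\rfloor)$ with probability tending to one.

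Put $k=\lfloor n^\gamma\rfloor$ and $R=16(c+1)$. Choose a spline $f_0$ on $2k$ intervals whose vector of values is orthogonal to the range of $P_k$ and has squared norm $Rk\log n$. Each interval contains of the order of $n/k$ design points, so $\|f_0\|_\infty^2=O(k^2\log n/n)$. By Markov's inequality for polynomials, the $\alpha$-H\"older norm of $f_0$ is $O\{k^{\alpha+1}(\log n/n)^{1/2}\}=o(1)$.

With probability tending to one, $\|P_kX\|^2\le2(k+q)$ and $\|P_{2k}X\|^2\ge Rk\log n/2$. Then
\[
\frac{\pi_1}{\pi_k}\ge\Pi(1)(1+n)^{(k-1)/2}e^{-k-q},\qquad
\frac{\pi_{2k}}{\pi_k}\ge\Pi(2k)(1+n)^{-k/2}n^{Rk/8}e^{-k-q}.
\]
Both ratios exceed $e^k$ for large $n$, and \eqref{valley} gives the claim. Freeing the knots enlarges the model space exponentially, yet with independent selection it removes this barrier.
\end{example}

\begin{example}[The exponent grows with the order]\label{ex3}
Take $N=n-1$ and the BIC weights
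\[
\pi(S)\propto(Nn^{1/2})^{-K}\exp(\|P_SX\|^2/2),
\]
for which $\log w$ is linear. Let all observations vanish except one, at the design point $z$ nearest to $1/2$, which has the value $a=(8q\log n)^{1/2}$. Let $W_k$ be the total weight of the sets with $k$ knots. Then $W_0\ge1$. Two full sites fit the data exactly, so $W_{2q}\ge n^{-3q}e^{a^2/2}\ge1$.

For large $n$, a spline $f$ with at most $q$ interior knots satisfies
\begin{equation}\label{lev}
f(z)^2\le C_qn^{-1}\sum_if(Z_i)^2 .
\end{equation}
To see this, scale the average of the $f(Z_i)^2$ to one. Each outer third of $[0,1]$ contains a knot-free interval of length at least $1/(3q+3)$. On these intervals $f$ equals polynomials $p_1$ and $p_2$ with bounded coefficients. Between them, $f(x)-p_1(x)=\Psi\{(x-\cdot)_+^{q-1}\}$, where $\Psi$ is a linear combination of values and derivatives at no more than $q$ knots, counted with multiplicity. Since $p_2(x)-p_1(x)=\Psi\{(x-\cdot)^{q-1}\}$, the functional $\Psi$ is bounded on polynomials of degree less than $q$. It takes the same value on $(z-\cdot)_+^{q-1}$ as on the Hermite interpolant of this function at those knots. The interpolant has bounded coefficients, because the divided differences of order at most $q-1$ are bounded. This proves \eqref{lev}.

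It follows that $\|P_SX\|^2\le C_qa^2/n$ when $K=q$, so $W_q\le C_qn^{-q/2}$. By \eqref{valley}, $\tau\ge n^{q/2}/C_q$. Hence the degree of the polynomial in Theorem \ref{concave} cannot be bounded independently of $q$.
\end{example}

\appendix
\section*{Appendix: B-splines}

List the occupied slots in order, regard each as a knot at its site, and append $q$ knots at $1$. For $c\in S$, let $B_c$ be the B-spline of order $q$ whose $q+1$ knots are $c$ and its $q$ successors. We take B-splines to be right-continuous, and left-continuous at $1$. No knot has multiplicity above $q$, so the $B_c$ form a basis of the spline space.

\begin{lemma}\label{spline}
\begin{itemize}
\item[(a)] The $B_c$ are nonnegative and sum to one on $[0,1]$.
\item[(b)] Let site $t\ge1$ be full. If $c$ is at an earlier site, then $B_c$ vanishes on $[s_t,1]$ and depends only on the occupancy of the sites before $t$. Otherwise $B_c$ vanishes on $[0,s_t)$ and depends only on the occupancy of the sites from $t$ on.
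\item[(c)] Insert a slot $c\notin S$. The B-splines indexed outside the window of $c$ do not change. Each of the $q$ old B-splines indexed in the window is a nonnegative combination of the $q+1$ new ones. The new coefficients of a spline are equal to the old ones outside the window, and are convex combinations of old ones inside it.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is standard \citep[Chapter IX]{dB01}. For (b), if $c$ is before a full site $t$, its $q$ successors lie at sites up to $t$. Those at site $t$ all equal $s_t$. If $c$ is at site $t$ or later, so are all its successors. For (c), the list of $q+1$ knots changes only for the $q$ predecessors of $c$. The remaining assertions are the knot insertion formula of \citet{Boehm80}; see also \citet[Chapter XI]{dB01}.
\end{proof}

\end{document}
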